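\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of Najnudel's bound for the exponential moments of the argument of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof that, under the Riemann hypothesis, the mean of $\exp(2k\Im\log\zeta(1/2+it))$ on $[0,T]$ is $\mathcal{O}((\log T)^{k^2+\varepsilon})$ for every real $k$. One integration against a signed kernel bounds the argument by a sum on primes. One choice of parameters then controls the whole tail of its distribution.
\end{abstract}

\section{Introduction}

The moments of $\zeta$ on the critical line measure how often this function is large. Let $U$ be uniform on $[0,1]$. Assuming the Riemann hypothesis, Soundararajan \cite{Sound} bounded $\mathbb{E}[|\zeta(1/2+iUT)|^{2k}]$ by $(\log T)^{k^2+o(1)}$ for each $k>0$, and Harper \cite{Harper} removed the $o(1)$. Replacing the real part of $\log\zeta$ by its imaginary part leads to
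$$\nu_k(T):=\mathbb{E}[\exp(2k\Im\log\zeta(1/2+iUT))],\qquad k\in\mathbb{R},$$
which controls the deviations of the number of zeros from its smooth approximation. The logarithm is continued from $\Re s>1$ along horizontal lines. The ordinates of the zeros and of the pole form a null set, which we ignore.

Najnudel \cite{Naj} proved the analog of Soundararajan's bound for $\nu_k(T)$. He compares the argument with a positive average of itself, and removes an exceptional event by iterating over the levels $V,2V,4V,\dots$ The bound also follows from Corollary 1.3 of Wahl \cite{Wahl}, and from work of Inoue and Li \cite{IL}. Longer arguments, involving many scales, give more: Inoue \cite{Inoue} obtains $\nu_k(T)\ll_k(\log T)^{k^2}$, and Hughes \cite{Hughes} obtains the exact order of the moments and of the tails.

The shortest earlier route that we know is the one indicated in \cite{Wahl} and in the introduction of \cite{Naj}. It starts with Selberg's approximation of the argument (\cite{Tit}, Theorem 14.21). This requires a weighted explicit formula for $\zeta'/\zeta$, a bound for the sum over zeros in terms of a second Dirichlet polynomial, and a separate estimate near the critical line. One then repeats the large deviation argument of \cite{Sound}, in which the parameters are chosen differently in three ranges of $V$.

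We simplify both steps. In the first one, the sum over zeros is discarded because of its sign, and no weighted explicit formula or extremal majorant is needed. The tool is a signed kernel which Debruyne \cite{Deb} used for one-sided Tauberian theorems. We apply it to the near monotonicity of the argument, the property exploited in \cite{Naj}. In the second step, we keep Soundararajan's idea of shortening the sum on primes as the level grows and cutting it in two. However, we cut at a fixed power of its length, and we take moments of order proportional to the level. A single computation then covers all levels, without optimization and without an a priori bound on the argument.

Apart from basic analysis and Stirling's formula, we only use the partial fraction expansion \eqref{hadamard} of $\zeta'/\zeta$ and Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+\mathcal{O}(1)$ for $x\geq2$. The letter $p$ always denotes a prime, and subscripts indicate the parameters on which implied constants depend. Here is the result, which is the main theorem of \cite{Naj}:

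\begin{theorem}\label{main}
Assume the Riemann hypothesis. For all $k\in\mathbb{R}$, $\varepsilon>0$ and $T\geq2$,
$$\mathbb{E}[\exp(2k\Im\log\zeta(1/2+iUT))]\ll_{k,\varepsilon}(\log T)^{k^2+\varepsilon}.$$
\end{theorem}

Section 2 bounds $k\Im\log\zeta$ pointwise by a sum on prime powers. Section 3 deduces a tail estimate, and then the theorem. From now on, the Riemann hypothesis is assumed and $k\in\mathbb{R}$ is fixed.

\section{Comparison of $\Im\log\zeta$ with a signed average}

The function $(1-1/s)\zeta(s)$ is holomorphic and does not vanish for $\Re s>1/2$. Let $F$ be its logarithm on this half-plane, chosen real on $(1,\infty)$. Off the segment $(1/2,1]$, we have $F(s)=\log\zeta(s)+\log(1-1/s)$, the last logarithm being the principal one. The derivative of $t\mapsto\Im F(\sigma+it)$ is $\Re F'(\sigma+it)$, and it satisfies the following lower bound:

\begin{proposition}\label{slope}
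There is an absolute constant $c>0$ such that, for $\Re s>1/2$,
$$\Re F'(s)\geq-c\log(2+|s|).$$
Moreover, for each $\sigma>1/2$, $F$ has at most polynomial growth on $\Re s\geq\sigma$.
\end{proposition}

\begin{proof}
Hadamard's factorization (\cite{Tit}, Section 2.12) gives
\begin{equation}\label{hadamard}
\frac{\zeta'}{\zeta}(s)=b-\frac1{s-1}-\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2+1\Big)+\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big),
\end{equation}
where $b$ is a constant, $\rho$ runs over the nontrivial zeros, and $\sum_\rho|\rho|^{-2}<\infty$. By Stirling's formula, for $\Re s>1/2$,
$$F'(s)=\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big)+\mathcal{O}(\log(2+|s|)).$$
Since $\Re\rho=1/2$, each term of the sum has positive real part, which proves the first claim. If $\Re s\geq\sigma$, then $|\rho|/|s-\rho|\leq1+|s|/(\sigma-1/2)$. Each term is therefore $\mathcal{O}_\sigma(|s|^2/|\rho|^2)$, which proves the second claim.
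\end{proof}

We write $\widehat g(\lambda)=\int_{\mathbb{R}}g(u)e^{-i\lambda u}du$. Fix once and for all an even probability density $\varphi$ in the Schwartz class, with $\widehat\varphi$ supported in $[-1,1]$. For example, take a multiple of $\widehat g^{\,2}$, where $g\neq0$ is real, even, smooth and supported in $[-1/2,1/2]$. Following Lemma 2.1 of \cite{Deb}, we set
$$K(u):=u\,\varphi(u-k),\qquad w:=\widehat K.$$
The function $w$ is smooth and supported in $[-1,1]$, and $w(0)=\int_{\mathbb{R}}K=k$. By Fourier inversion and integration by parts, $K$ extends to an entire function such that
\begin{equation}\label{decay}
K(u+iv)\ll_{k,N}e^{|v|}(1+|u|)^{-N}\qquad(u,v\in\mathbb{R},\ N\geq0).
\end{equation}

Averaging against $K$ gives the next bound. Inequalities of this shape are known, through Selberg's method or through extremal majorants: see \cite{Hughes}, Section 2. The contour shift in the proof is the one behind the convolution formula of Selberg and Tsang (\cite{Tsang}, Lemma 5).

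\begin{proposition}\label{pointwise}
For $T\geq4$, $1<x\leq\sqrt T$, and $t\in[T,2T]$ not the ordinate of a zero,
$$k\Im\log\zeta(1/2+it)\leq\Im\sum_{p^j\leq x}\frac{w(j\log p/\log x)}{j\,p^{j(1/2+it)}}+\mathcal{O}_k\Big(\frac{\log T}{\log x}\Big).$$
\end{proposition}

\begin{proof}
The sum vanishes for $x\leq2$, so the case $x<2$ follows from the case $x=2$. We can thus assume $H:=\log x>1/2$. Let $1/2<\sigma<2$ and $f(t):=\Im F(\sigma+it)$. The implied constants below do not depend on $\sigma$.

By the mean value theorem and Proposition \ref{slope}, for real $u$ of either sign,
$$u f(t)\leq u f(t+u/H)+\mathcal{O}\big(u^2(1+|u|)H^{-1}\log T\big).$$
Integrating against $\varphi(u-k)\,du$, we get
\begin{equation}\label{average}
kf(t)\leq\Im\int_{\mathbb{R}}F(\sigma+it+iu/H)K(u)\,du+\mathcal{O}_k(H^{-1}\log T).
\end{equation}
By \eqref{decay} and the polynomial growth of $F$, we can move the path of integration to $\Im u=-(2-\sigma)H$. The integral becomes
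$$\int_{\mathbb{R}}F(s_u)K(u-i(2-\sigma)H)\,du,\qquad s_u:=2+it+iu/H.$$
The Euler product gives $F(s_u)=\sum_{p}\sum_{j\geq1}j^{-1}p^{-js_u}+\mathcal{O}(1/|s_u|)$. We have $T\leq|s_u|+2|u|\leq|s_u|(1+|u|)$, so by \eqref{decay} the error term contributes $\mathcal{O}_k(x^{3/2}/T)=\mathcal{O}_k(1)$. We integrate the absolutely convergent series term by term, and move the path back in each term. The integral in \eqref{average} is then equal to
$$\sum_{p}\sum_{j\geq1}\frac{w(j\log p/H)}{j\,p^{j(\sigma+it)}}+\mathcal{O}_k(1),$$
where the terms with $p^j>x$ vanish. We conclude by letting $\sigma\to1/2$, since $f(t)$ tends to $\Im\log\zeta(1/2+it)+\mathcal{O}(1)$.
\end{proof}

\section{Tail distribution of the sums on primes and proof of the main theorem}

In the next two propositions, $T\geq4$ and $\tau$ is uniform on $[T,2T]$. We need a standard moment bound (compare Lemma 3 of \cite{Sound}), whose proof is brief in the range that we use:

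\begin{proposition}\label{moments}
For all integers $\ell,j\geq1$ and all complex numbers $a_p$, indexed by the primes $p\leq T^{1/(2\ell)}$,
$$\mathbb{E}\bigg[\Big|\sum_pa_pp^{-ij\tau}\Big|^{2\ell}\bigg]\leq3\,\ell!\,\Big(\sum_p|a_p|^2\Big)^\ell.$$
\end{proposition}

\begin{proof}
Write the $\ell$-th power of the sum as $\sum_{n\leq\sqrt T}b_nn^{-ij\tau}$. For distinct $n,n'\leq\sqrt T$, we have $|\log(n/n')|\geq T^{-1/2}$, and then $|\mathbb{E}[(n/n')^{ij\tau}]|\leq2T^{-1/2}$. The moment is thus at most
$$\sum_n|b_n|^2+2T^{-1/2}\Big(\sum_n|b_n|\Big)^2\leq3\sum_n|b_n|^2.$$
An integer is an ordered product of $\ell$ primes in at most $\ell!$ ways, so the Cauchy--Schwarz inequality gives $\sum_n|b_n|^2\leq\ell!\,(\sum_p|a_p|^2)^\ell$.
\end{proof}

Combining this with Proposition \ref{pointwise}, we bound the whole tail at once:

\begin{proposition}\label{tail}
Let $Y:=k\Im\log\zeta(1/2+i\tau)$ and $\varepsilon>0$. There is an integer $r\geq2$, depending only on $k$ and $\varepsilon$, such that for all integers $m\geq1$,
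$$\mathbb{P}[Y>(r-1)m]\ll_{k,\varepsilon}m\,e^{-2rm}(\log T)^{k^2+\varepsilon}.$$
\end{proposition}

\begin{proof}
We apply Proposition \ref{pointwise} with $t=\tau$ and $x=T^{1/(2m)}$. Let $S_1$, $S_2$, $S_3$ be the parts of the sum coming respectively from the primes $p\leq x^{1/r}$, from the primes $x^{1/r}<p\leq x$, and from the squares of primes. The higher powers contribute $\mathcal{O}_k(1)$, so almost surely
$$Y\leq|S_1|+|S_2|+|S_3|+Cm,$$
where $C>0$ depends only on $k$. Set
$$\theta:=1-\frac{C+3}{r},\qquad M:=\max_{0\leq\lambda\leq1/r}|w(\lambda)|.$$
When $r\to\infty$, we have $\theta\to1$ and $M\to|k|$. We fix $r$ such that $\theta>0$ and $M^2/\theta^2\leq k^2+\varepsilon$. If $Y>(r-1)m$, then
$$|S_1|>\theta rm,\qquad\text{or}\qquad|S_2|>m,\qquad\text{or}\qquad|S_3|>m.$$
We bound the probability of each event by Markov's inequality and Proposition \ref{moments}.

For $S_1$, we take $\ell=rm$, so that $x^{1/r}=T^{1/(2\ell)}$. Here $\sum_p|a_p|^2\leq M^2L$, where $L:=\sum_{p\leq T}1/p=\log\log T+\mathcal{O}(1)$. Hence
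\begin{align*}
\mathbb{P}[|S_1|>\theta\ell]\leq\frac{3\,\ell!\,(M^2L)^\ell}{(\theta\ell)^{2\ell}}
&\leq3\Big(\frac{\ell!}{\ell^\ell}\Big)^2\,\frac{((k^2+\varepsilon)L)^\ell}{\ell!}\\
&\ll_{k,\varepsilon}\ell\,e^{-2\ell}(\log T)^{k^2+\varepsilon},
\end{align*}
by Stirling's formula and the inequality $z^\ell/\ell!\leq e^z$ for $z\geq0$.

For $S_2$ and $S_3$, we take $\ell=m$. Mertens' estimate gives $\sum_{y<p\leq y^r}1/p\ll_r1$ for all $y>1$ (if $y<2$, only primes below $2^r$ occur). Since $w$ is bounded and $\sum_pp^{-2}<\infty$, both sums satisfy $\sum_p|a_p|^2\leq B$, where $B$ depends only on $k$ and $r$. Hence
$$\mathbb{P}[|S_2|>m]+\mathbb{P}[|S_3|>m]\leq\frac{6\,m!\,B^m}{m^{2m}}\leq6\Big(\frac Bm\Big)^m\ll_{k,r}e^{-2rm}.$$
Adding the two bounds proves the proposition.
\end{proof}

It only remains to sum over $m$.

\begin{proof}[Proof of Theorem \ref{main}]
For $T\geq4$, Proposition \ref{tail} gives
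\begin{align*}
\mathbb{E}[e^{2Y}]&\leq e^{2(r-1)}+\sum_{m\geq1}e^{2(r-1)(m+1)}\,\mathbb{P}[Y>(r-1)m]\\
&\ll_{k,\varepsilon}1+(\log T)^{k^2+\varepsilon}\sum_{m\geq1}m\,e^{-2m}.
\end{align*}
Therefore,
$$\int_T^{2T}\exp(2k\Im\log\zeta(1/2+it))\,dt\ll_{k,\varepsilon}T(\log T)^{k^2+\varepsilon}.$$
Now let $T\geq2$. We apply this estimate at those of the heights $T/2,T/4,\dots$ which are at least $4$, and add the results. The rest of $[0,T]$ lies in $[0,8]$, where the argument is bounded, so it contributes $\mathcal{O}_k(1)$. Dividing by $T$ gives the theorem.
\end{proof}

\end{document}
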